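\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pu}{{\mathbb{P}^1}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\s}{\sigma}
\newcommand{\Mb}{\overline{M}_\beta}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{On the powers of $q$ in the quantum cohomology\\ of adjoint and coadjoint varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
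We give a short proof of a theorem of P.-E. Chaput and N. Perrin: on an adjoint or coadjoint variety, the quantum product of two Schubert classes has degree at most 2 in the quantum parameter. The main step is a Taylor expansion, to order two, of the vector field defined by a root vector. The same argument gives the maximal power of the quantum parameter for some other homogeneous spaces, among them $E_7/P_6$ and $E_8/P_1$.
\end{abstract}

\section{Introduction}

This paper is about the powers of the quantum parameter $q$ occurring in products of Schubert classes on a rational homogeneous space $X$. The smallest powers were described for every $X$ by W. Fulton and C. Woodward in \cite{FW}, and studied further by C. B\"arligea in \cite{Ba}. We consider the largest ones, for $X$ an adjoint or a coadjoint variety (see Definition \ref{defi-adjoint}). Our aim is a new proof of the following result of P.-E. Chaput and N. Perrin \cite[Theorem 1]{CP}.

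\begin{theo}
\label{theo-main}
Let $X$ be an adjoint or a coadjoint variety. In the quantum product
$$\s_u*\s_v=\sum_{\beta,w}c_{u,v}^w(\beta)\,q^\beta\s_w$$
of two Schubert classes, $c_{u,v}^w(\beta)$ vanishes for every curve class $\beta$ of degree at least $3$.
\end{theo}

The proof in \cite[Section 3]{CP} excludes the degrees above 3 by comparing the dimension and the index of each variety. In degree 3 it establishes a porism: three points which lie on one cubic lie on infinitely many. For this, the locus swept out by the cubics through two general points is determined. The adjoint case uses the geometry of conics and a decomposition of the Lie algebra. The coadjoint case, where only $\G_\omega(2,2n)$ escapes the dimension count, goes through Scorza varieties and horospherical varieties. The curves on two of these families have since been studied for the purposes of quantum $K$-theory, by W. Xu in \cite{Xu} and by V. Benedetti, N. Perrin and W. Xu in \cite{BPX}. We do not know of another published proof of the whole of Theorem \ref{theo-main}.

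We keep from \cite{CP} the idea that a curve of large degree should move with three of its points fixed. However, we only ask for a first order deformation, and then the three points may be taken to coincide. It is thus enough to find, for a general $f:\pu\to X$, a non zero section of $f^*T_X$ with a triple zero. There is a formula for such a section:
$$\xi(t)=E\cdot f(t)+t^2f'(t),$$
where $E$ is a suitable root vector. The triple zero at $t=0$ comes from the relation $[F,[F,E]]=-2F$ in $\fsl_2$. If $\xi$ vanishes identically, then $f$ is an integral curve of $E$ and has degree at most 2 (see Proposition \ref{prop-key}).

This deals at once with adjoint and coadjoint varieties, and with all degrees. We need neither the dimension or the index of $X$, nor any description of the curves through two points. Besides the representation theory of $\fsl_2$, we only use general properties of the space of rational curves on a homogeneous space (Fact \ref{fact-moduli}), on which \cite{CP} also relies.

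The auxiliary lemmas have well known sources. Lemma \ref{lemm-rigid} is standard deformation theory, see \cite[Chapter II]{Ko}. For adjoint varieties, the conic of Definition \ref{defi-conic} is a fibre of the twistor fibration of J.A. Wolf \cite{Wo}, and Lemma \ref{lemm-open} reflects the known fact that such conics exist in all directions transverse to the contact distribution (see M. Kwon \cite[Theorem 4.4]{Kw}). Vector fields such as $E$, which vanish to higher order at a point, are studied by means of $\fsl_2$-triples in parabolic geometry, see A. \v{C}ap and K. Melnick \cite{CM}. Our contribution is the section $\xi$ and its use to bound the degree.

Finally, in Section \ref{section-other}, we check that the bound is attained and we extend it to the homogeneous spaces of Picard number one defined by an element $E$ with $(\ad E)^3=0$ (see Theorem \ref{theo-other}).

\tableofcontents

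\section{Adjoint and coadjoint varieties}

Let $G$ be a simple simply connected complex algebraic group with Lie algebra $\fg$. We fix a maximal torus and a Borel subgroup containing it.

\subsection{Definitions and conventions}

\begin{defi}
\label{defi-adjoint}
Let $\varpi$ be the highest root (resp. the highest short root) and let $V$ be the irreducible representation of highest weight $\varpi$. Let $x\in\p V$ be the class of a highest weight vector $v$. The orbit $X=G\cdot x=G/P$ is the \emph{adjoint} (resp. \emph{coadjoint}) variety of $G$. The two notions agree if $G$ is simply laced.
\end{defi}

The \emph{degree} of a class $\beta\in H_2(X,\Z)$ is its degree in $\p V$. We call $\beta$ \emph{effective} if it is a sum, possibly empty, of classes of Schubert curves.

\begin{rema}
\label{rema-conventions}
(i) The Picard number of $X$ is one, except in type $A_n$ with $n\geq2$. There $X\subset\p^n\times(\p^n)^\vee$ is the point-hyperplane incidence variety, and a class $\beta$ is a bidegree $(d_1,d_2)$, of degree $d_1+d_2$.

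(ii) In Picard number one, $\cO_X(1)$ generates the Picard group, except for the adjoint variety $\p^{2n-1}$ of type $C_n$ (with $C_1=A_1$), where it is twice the generator. Measuring degrees with the generator would only weaken Theorem \ref{theo-main}.

(iii) The coadjoint variety of type $G_2$ is a smooth quadric in $\p^6$, so it is also the coadjoint variety of type $B_3$. Theorem \ref{theo-main} says that all three-point Gromov-Witten invariants of degree at least 3 vanish, which does not depend on the group. We shall always regard this quadric as a variety of type $B_3$.
\end{rema}

Let $H=\varpi^\vee$ be the coroot of $\varpi$. Choose root vectors $E$ and $F$, for the roots $\varpi$ and $-\varpi$, such that
$$[E,F]=H,\qquad [H,E]=2E,\qquad [H,F]=-2F.$$
Let $\fg_j$ be the eigenspace of $\ad H$ for the eigenvalue $j$. A Cartan integer $\langle\alpha,\varpi^\vee\rangle$ has absolute value at most 2 unless $\varpi$ is a short root of $G_2$, a case we have just removed. Moreover $\alpha$ is a root of $P$ if and only if $\langle\alpha,\varpi^\vee\rangle\geq0$. Writing $\fp$ for the Lie algebra of $P$, we get
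\begin{equation}
\label{equa-grading}
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2
\qquad\textrm{and}\qquad
\fp=\fg_0\oplus\fg_1\oplus\fg_2.
\end{equation}
As $H$ is dominant, its largest eigenvalue on $V$ is $\varpi(H)=2$, and so the smallest one is $-2$. Since $E$ raises the eigenvalues by 2, we have
\begin{equation}
\label{equa-cube}
E^3=0\ \textrm{ on } V.
\end{equation}

\subsection{The open orbit in the tangent bundle}

For $A\in\fg$ and $y\in X$, we write $A\cdot y\in T_yX$ for the derivative of $\exp(sA)y$ at $s=0$. The map $A\mapsto A\cdot x$ identifies the $P$-modules $\fg/\fp$ and $T_xX$. We denote by $t$ the affine coordinate on $\pu$.

\begin{defi}
\label{defi-conic}
(i) We denote by $c:\pu\to X$ the conic
$$c(t)=\exp(tF)x=\left[v+tFv+\tfrac{t^2}{2}F^2v\right]$$
and by $\gamma\in H_2(X,\Z)$ its class, which has degree 2.

(ii) We denote by $\Omega$ the $G$-orbit of $c'(0)=F\cdot x$ in the total space of $T_X$.
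\end{defi}

\begin{lemm}
\label{lemm-open}
The orbit $\Omega$ is open, and stable under multiplication by non zero scalars.
\end{lemm}

\begin{proof}
In a finite dimensional $\fsl_2$-module, every vector of negative weight is in the image of $F$. Hence $[F,\fg_1]=\fg_{-1}$ and $[F,\fg_0]=\fg_{-2}$, so that $[\fp,F]+\fp=\fg$ by (\ref{equa-grading}). The $P$-orbit of $F\cdot x$ is therefore open in $T_xX$, and $\Omega$ is open in $T_X=G\times^PT_xX$. Finally, $\exp(aH)$ fixes $x$ and multiplies $F\cdot x$ by $e^{-2a}$.
\end{proof}

\section{Maximal power of the quantum parameter}

\subsection{Rational curves and Gromov-Witten invariants}

In this subsection $\beta$ is an effective class. Let $\Mb$ be the moduli space of stable maps to $X$ of genus zero and class $\beta$ with three marked points, and let $\ev:\Mb\to X^3$ be the evaluation map. The Gromov-Witten invariants are
$$I_\beta(\s,\s',\s'')=\int_{\ev_*[\Mb]}\s\times\s'\times\s'',$$
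and $c_{u,v}^w(\beta)=I_\beta(\s_u,\s_v,\s_w^\vee)$, where $\s_w^\vee$ is the Schubert class Poincar\'e dual to $\s_w$. Let $M_\beta$ be the scheme of morphisms $\pu\to X$ of class $\beta$. Marking the points $0$, $1$ and $\infty$, we view it as a subscheme of $\Mb$. The following holds for any rational homogeneous space.

\begin{fact}
\label{fact-moduli}
(i) The space $\Mb$ is projective and $M_\beta$ is a smooth dense open subset. Its tangent space at $f$ is $H^0(\pu,f^*T_X)$, and the differential of $\ev$ at $f$ is the evaluation of sections at $0$, $1$ and $\infty$.

(ii) The space $\Mb$ is irreducible.
\end{fact}

For (i) we refer to \cite{FP} and \cite[Chapter II]{Ko}. Point (ii) is due to J.F. Thomsen \cite{Th} and to B. Kim and R. Pandharipande \cite[Corollary 1]{KP}.

\begin{defi}
A morphism $f:\pu\to X$ is \emph{$3$-rigid} if $H^0(\pu,f^*T_X\otimes\cO_\pu(-3))=0$.
\end{defi}

\begin{lemm}
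\label{lemm-rigid}
If $I_\beta$ is not identically zero, then a general $f\in M_\beta$ is $3$-rigid.
\end{lemm}

\begin{proof}
We have $\ev_*[\Mb]\neq0$, so $\ev$ is generically finite onto its image. As we are in characteristic zero, its differential is injective at a general $f\in M_\beta$. The kernel of this differential is the space of sections of $f^*T_X$ vanishing at $0$, $1$ and $\infty$, which is isomorphic to $H^0(\pu,f^*T_X\otimes\cO_\pu(-3))$.
\end{proof}

\begin{lemm}
\label{lemm-general}
If $\beta-\gamma$ is effective, then a general $f\in M_\beta$ satisfies $f'(0)\in\Omega$.
\end{lemm}

\begin{proof}
Consider the stable maps whose differential at the first marked point sends the non zero tangent vectors into $\Omega$. By Lemma \ref{lemm-open} they form an open subset of $\Mb$. By Fact \ref{fact-moduli} it suffices to see that this subset is not empty. Write $\beta-\gamma$ as a sum of classes of Schubert curves. Take the conic $c$, marked at $0$, $1$ and $\infty$, and attach $G$-translates of these Schubert curves to it at distinct unmarked points. This gives a stable map of class $\beta$, and $c'(0)\in\Omega$.
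\end{proof}

\subsection{A section with a triple zero}

\begin{prop}
\label{prop-key}
Let $f:\pu\to X$ be a $3$-rigid morphism with $f'(0)\in\Omega$. Then $f$ has degree at most $2$.
\end{prop}

\begin{proof}
Translating $f$ by an element of $G$, we may assume that $f(0)=x$ and $f'(0)=F\cdot x$. The vector field $t^2\partial_t$ is regular on $\pu$, since it equals $-\partial_s$ in the coordinate $s=1/t$. Therefore
$$\xi(t)=E\cdot f(t)+t^2f'(t)$$
is a global section of $f^*T_X$. We claim that it vanishes to order at least 3 at $t=0$.

The map $Z\mapsto\exp(Z)x$ is an isomorphism from $\fg_{-2}\oplus\fg_{-1}$ onto an open neighbourhood of $x$. Near $t=0$ we may thus write
$$f(t)=\exp(Z(t))x,\qquad\textrm{with } Z(t)\in\fg_{-2}\oplus\fg_{-1}\ \textrm{ and }\ Z(t)=tF+O(t^2).$$
Translation by $\exp(-Z(t))$ trivialises $f^*T_X$ near $0$, with fibre $T_xX=\fg/\fp$. In this trivialisation $t^2f'(t)$ is the class of $t^2F+O(t^3)$, while $E\cdot f(t)$ is the class of
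$$e^{-\ad Z(t)}E=E-[Z(t),E]+\frac{t^2}{2}[F,[F,E]]+O(t^3).$$
The first two terms lie in $\fp$ for all $t$, because $E\in\fg_2$ and $[Z(t),E]\in\fg_0\oplus\fg_1$. The third one is $-t^2F$. Hence $\xi(t)=O(t^3)$, as claimed.

Since $f$ is 3-rigid, we get $\xi=0$. In the coordinate $s$ this reads $df/ds=E\cdot f$, so that $f=\exp(sE)f(\infty)$. Writing $f(\infty)=[z]$ with $z\in V$, we deduce from (\ref{equa-cube}) that
$$f=\left[z+sEz+\tfrac{s^2}{2}E^2z\right],$$
and this morphism has degree at most 2.
\end{proof}

\subsection{Proof of Theorem \ref{theo-main}}

Let $\beta$ be an effective class of degree $d\geq3$, and assume that $I_\beta$ is not identically zero. Let $f\in M_\beta$ be general. By Lemma \ref{lemm-rigid}, it is 3-rigid.

If $\beta-\gamma$ is effective, then $f'(0)\in\Omega$ by Lemma \ref{lemm-general}, and Proposition \ref{prop-key} gives the contradiction $d\leq2$. In Picard number one $\beta-\gamma$ is always effective, since $\gamma$ has degree 2.

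For the incidence variety we have $\gamma=(1,1)$, so the only classes left are $(d,0)$ and $(0,d)$. For these, $f$ is a morphism of degree $d$ to a fibre $Y\simeq\p^{n-1}$ of one of the two projections. By the Euler sequence, $f^*T_Y\otimes\cO_\pu(-3)$ is a non zero quotient of $\cO_\pu(d-3)^{\oplus n}$, so it has a non zero section. As $f^*T_Y\subset f^*T_X$, this contradicts the 3-rigidity of $f$. \qed

\begin{rema}
We also recover the porism of \cite{CP}, for stable maps of any degree $d\geq3$. Indeed, a general $f\in M_\beta$ is not 3-rigid, so $\ev$ is not generically finite onto its image. As $\Mb$ is irreducible, every non empty fibre of $\ev$ has positive dimension.
\end{rema}

\section{Sharpness and other homogeneous spaces}
\label{section-other}

This section is not needed for Theorem \ref{theo-main}. Let $(E,H,F)$ now be any $\fsl_2$-triple in $\fg$, with $H$ dominant, such that the eigenvalues of $\ad H$ lie in $[-2,2]$. The last condition is equivalent to $(\ad E)^3=0$. We define $P$ by (\ref{equa-grading}), and we set $X=G/P$ with base point $x$. As before, $\gamma$ is the class of the curve $c(t)=\exp(tF)x$.

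\begin{prop}
\label{prop-sharp}
The monomial $q^\gamma$ occurs in the product of some pair of Schubert classes. In particular the bound of Theorem \ref{theo-main} is attained.
\end{prop}

\begin{proof}
The morphism $c$ is $SL_2$-equivariant, so $c^*T_X$ is the homogeneous bundle on $\pu$ defined by the action of $\C H\oplus\C E$ on $\fg/\fp$. Here $E$ acts by zero, because $[E,\fg]\subset\fp$, and the eigenvalues of $H$ belong to $\{-1,-2\}$. Thus $c^*T_X$ is a sum of line bundles of degree 1 or 2, and $c$ is 3-rigid. The differential of $\ev:\overline{M}_\gamma\to X^3$ is then injective at $c$, so $\ev_*[\overline{M}_\gamma]$ is a non zero effective cycle. Its homology class is non zero since $X^3$ is projective. By the K\"unneth formula, $I_\gamma$ is non zero on some triple of Schubert classes.
\end{proof}

\begin{theo}
\label{theo-other}
Assume that $P$ is maximal, with fundamental weight $\varpi$, and measure degrees with the ample generator of the Picard group. Then the largest power of $q$ occurring in a product of two Schubert classes of $X$ is $q^m$, where $m=\varpi(H)$.
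\end{theo}

\begin{proof}
Embed $X$ in $\p V$, where $V$ is irreducible of highest weight $\varpi$. A highest weight vector generates an irreducible $\fsl_2$-module of dimension $m+1$. Hence $\gamma$ has degree $m$, and $q^m$ occurs by Proposition \ref{prop-sharp}.

The proofs of Lemmas \ref{lemm-open}, \ref{lemm-rigid} and \ref{lemm-general} only use (\ref{equa-grading}) and Fact \ref{fact-moduli}, so these lemmas still hold. The eigenvalues of $H$ on $V$ lie in $[-m,m]$, so (\ref{equa-cube}) becomes $E^{m+1}=0$, and the proof of Proposition \ref{prop-key} gives the bound $m$ in place of 2. If $\beta$ has degree greater than $m$, then $\beta-\gamma$ is effective, and we obtain $I_\beta=0$ as in the proof of Theorem \ref{theo-main}.
\end{proof}

\begin{exam}
(i) Let $E\in\mathfrak{sp}_{2n}$ have square zero and rank $k\geq1$. Then $X$ is the Grassmannian $\G_\omega(k,2n)$ of isotropic $k$-planes and $m=k$. The quantum cohomology of these varieties was studied with other methods by A. Buch, A. Kresch and H. Tamvakis in \cite{BKT}.

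(ii) Let $X$ be $E_7/P_6$ or $E_8/P_1$, with the numbering of Bourbaki. The weight $\varpi$ is the sum of two orthogonal roots: the highest root $\Theta$ and the highest root of the subsystem orthogonal to $\Theta$. Adding the two corresponding $\fsl_2$-triples, we get a triple in which $H$ is the fundamental coweight defining $P$. The simple root defining $P$ has coefficient 2 in $\Theta$, so Theorem \ref{theo-other} applies, with $m=4$. These varieties have dimensions 42 and 78 and indices 13 and 23, so the grading of the quantum cohomology ring alone only gives the bound 6.
\end{exam}

\begin{thebibliography}{BPX}

\bibitem[Ba]{Ba} C. B\"arligea, \emph{Curve neighborhoods and minimal degrees in quantum products}, arXiv:1612.04221.

\bibitem[BPX]{BPX} V. Benedetti, N. Perrin, W. Xu, \emph{Quantum $K$-theory of $IG(2,2n)$}, arXiv:2402.12003.

\bibitem[BKT]{BKT} A. Buch, A. Kresch, H. Tamvakis, \emph{Quantum Pieri rules for isotropic Grassmannians}, Invent. Math. 178 (2009), 345--405.

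\bibitem[CM]{CM} A. \v{C}ap, K. Melnick, \emph{Essential Killing fields of parabolic geometries}, Indiana Univ. Math. J. 62 (2013), 1917--1953.

\bibitem[CP]{CP} P.-E. Chaput, N. Perrin, \emph{On the quantum cohomology of adjoint varieties}, Proc. London Math. Soc. 103 (2011), 294--330; arXiv:0904.4824.

\bibitem[FP]{FP} W. Fulton, R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in Algebraic geometry (Santa Cruz 1995), Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem[FW]{FW} W. Fulton, C. Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004), 641--661.

\bibitem[KP]{KP} B. Kim, R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry (Seoul 2000), World Scientific, 2001, 187--201.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

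\bibitem[Kw]{Kw} M. Kwon, \emph{Spherical geometry of Hilbert schemes of conics in adjoint varieties}, arXiv:2309.13935.

\bibitem[Th]{Th} J.F. Thomsen, \emph{Irreducibility of $\overline{M}_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998), 367--376.

\bibitem[Wo]{Wo} J.A. Wolf, \emph{Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. 14 (1965), 1033--1047.

\bibitem[Xu]{Xu} W. Xu, \emph{Quantum $K$-theory of incidence varieties}, arXiv:2112.13036.

\end{thebibliography}

\end{document}
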